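# $G$-bundles on the projective line and lifting of $G$-bundles for general group schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition on a group scheme $G$, locally of finite type over a field and not necessarily smooth, for the $G$-bundles on the projective line to be classified by cocharacters over all finite separable extensions of the base field. The same condition decides the question over the base field itself if $G$ is smooth, and we determine the fields over which it does so for every $G$. We also prove the invariance of $G$-bundles under henselian pairs of quotient stacks by arbitrary linearly reductive group schemes.

**MSC.** 14L15 (Primary), 14D23, 14H60, 14L30 (Secondary)

## Introduction

Let $k$ be a field with separable closure $k_s$ and algebraic closure $\bar k$. Let $G$ be a group scheme locally of finite type over $k$. The $\mathbb G_m$-bundle $\mathbb A^2_k\setminus\{0\}\to\mathbb P^1_k$ defines a morphism $c\colon\mathbb P^1_k\to\mathbb B\mathbb G_{m,k}$ and hence a map
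$$c_G^*\colon H^1(\mathbb B\mathbb G_{m,k},G)\longrightarrow H^1(\mathbb P^1_k,G).$$
Its source is the set of isomorphism classes of pairs $(P,\mu)$, where $P$ is a $G$-bundle over $k$ and $\mu$ is a cocharacter of the strong inner form ${}^PG=\underline{\mathrm{Aut}}_G(P)$. We ask for which $G$ this map is bijective.

Let $G^{\rm lin}$ be the largest smooth connected affine subgroup of $G$, and let $R(G)$ be the largest split unipotent normal subgroup of $G^{\rm lin}$. We consider one condition on $G$ and one on $k$.

**(S)** Every cocharacter of every strong inner form $G'$ of $G$

- (a) acts trivially on $\operatorname{Lie}(G')/\operatorname{Lie}(G'^{\,\rm lin})$, and
- (b) centralizes $R(G')$.

**(Br)** Either $\operatorname{char}k=0$, or $\operatorname{char}k=p>0$ and $\operatorname{Br}(k')[p]=0$ for all finite separable extensions $k'/k$.

Perfect fields, separably closed fields and $C_1$-fields satisfy (Br).

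**Theorem A** (Section 3). *Let $G$ be a group scheme locally of finite type over $k$.*

1. *The map $c_G^*$ is injective. If it is surjective, then $G$ satisfies* (S).
2. *If $G$ satisfies* (S), *then $c_G^*$ is bijective in each of the following cases:*
   - (i) *$G$ is smooth;*
   - (ii) *$(G_{\bar k})^{\rm lin}$ is reductive;*
   - (iii) *$k$ satisfies* (Br);
   - (iv) *$G_{k_s}$ satisfies* (S).
3. *If $k$ does not satisfy* (Br), *then there is a connected affine $G$ that satisfies* (S) *and for which $c_G^*$ is not surjective.*

So (S) characterizes bijectivity for all groups over $k$ if and only if $k$ satisfies (Br). Two consequences need no hypothesis on $k$ or $G$. The classification holds over all finite separable extensions of $k$ if and only if $G_{k_s}$ satisfies (S) (Corollary 3.7). Zariski locally trivial bundles are classified by cocharacters of $G$ if and only if these centralize $R(G)$ (Corollary 3.8). Outside the cases (i)–(iv) we do not give a criterion over $k$ alone.

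For reductive groups the classification goes back to Grothendieck [Gro], Harder [Har], Biswas and Nagaraj [BN], and Anschütz [Ans]. Wedhorn [Wed, §4.2] proved it for smooth affine $G$ with reductive identity component by extending bundles to $[\mathbb G_m\backslash\mathbb A^2]$. The strongest earlier result known to us is due to Bouthier, Česnavičius and Scavia [BČS, §1.3]: the map $c_G^*$ is bijective if $G$ is smooth and $R(G)=1$. They also note that it fails to be bijective for some smooth affine groups. We use their theorem, and case (i) is a short deduction from it. The main new points are the necessity of (S) and the non-smooth groups.

For non-smooth $G$, a bundle on $\mathbb P^1_k$ yields at first only a cocharacter of the quotient of $G$ by a Frobenius kernel. Over an imperfect field, no multiple of it need lift to $G$; see [SGA3, XVII, 5.9] and [Ser, Example 7.1]. Under (Br) we lift a multiple to a strong inner form by means of the following result.

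**Proposition B** (Proposition 2.1). *If $k$ satisfies* (Br), *then every gerbe over $k$ with finite connected automorphism groups is neutral.*

Our second theorem concerns the lifting theorem of [Wed, §3.2]. It is proved there for groups $H$ of multiplicative type that are split by a finite locally free covering, and for smooth quasi-affine $G$. The case $H=1$ is due to Bouthier and Česnavičius [BČ].

**Theorem C** (Theorem 4.2). *Let $H$ be a linearly reductive group scheme over a ring $\Lambda$, for instance any group of multiplicative type and of finite type. Let $H$ act on a $\Lambda$-algebra $B$, and let $J\subseteq B$ be an invariant ideal such that $(B^H,J^H)$ is henselian. Then*
$$H^1([H\backslash\operatorname{Spec}B],G)\longrightarrow H^1([H\backslash\operatorname{Spec}B/J],G)$$
*is bijective for every smooth qcqs group algebraic space $G$ over $\Lambda$ with affine fibers.*

The hypothesis on $H$ cannot be weakened (Remark 4.3). Wedhorn's proof applies a result of Alper, Hall and Rydh [AHR, Proposition 7.10], which requires the resolution property. We follow their strategy, but first remove that hypothesis from their coherent completeness theorem [AHR, Theorem 1.6]. Section 4 is independent of Sections 1–3.

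### Notation

In Sections 1–3, a *group* is a group scheme locally of finite type over $k$. Subgroups are closed subgroup schemes, and cocharacters are defined over the base field. Bundles are right torsors for the fppf topology. A bundle is *constant* if it is pulled back from $k$. We set $W:=\mathbb A^2_k\setminus\{0\}$, with coordinates $x,y$.

Twisting by a $G$-bundle $P$ over $k$ identifies $\mathbb BG$ with $\mathbb B({}^PG)$, and normal subgroups of $G$ with normal subgroups of ${}^PG$. All hypotheses and conclusions in parts (1) and (2) of Theorem A are invariant under twisting. Twisting by its fiber at $\infty$ makes a given bundle on $\mathbb P^1_k$ trivial at $\infty$.

## 1. Preliminaries on groups and cocharacters

### 1.1. The affine part of a group

If $\operatorname{char}k=p$, we write $G_n$ for the kernel of the $n$-th iterated Frobenius of $G$. The quotient $G/G_n$ is smooth for large $n$ [SGA3, VII$_A$, 8.3].

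**Lemma 1.1.** *Every group $G$ has a connected affine normal subgroup $A$ such that $G/A$ is smooth and $(G/A)^0$ is an abelian variety.*

*Proof.* Dividing by a Frobenius kernel, we may assume that $G$ is smooth. By [Bri, Theorem 2], $G^0$ has a smallest normal subgroup $A$ with proper quotient, and $A$ is connected and affine. By Galois descent its formation commutes with the extension $k_s/k$. So it is normalized by the schematically dense set $G(k_s)$, and hence by $G$. ∎

Every smooth connected affine subgroup of $G$ lies in $A$. Hence $G^{\rm lin}$ exists and equals $A^{\rm lin}$. The formation of $G^{\rm lin}$ and of $R(G)$ commutes with separable algebraic extensions, by Galois descent and [CGP, Theorem B.3.4]. The density argument above therefore shows that $R(G)$ is normal in $G$ if $G$ is smooth. Applied in $G^{\rm lin}$, it also gives
$$R(N)\subseteq R(G)\quad\text{for every smooth connected affine normal subgroup }N\subseteq G.\tag{1}$$

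**Lemma 1.2.** *Let $Y\subseteq\mathbb A^n_k$ be open and let $f\colon Y\to G$ be a morphism that sends some rational point into $G^{\rm lin}$. Then $f$ factors through $G^{\rm lin}$.*

*Proof.* After a translation, $f$ takes the value $1$ at a rational point. Morphisms from $Y$ to abelian varieties are constant, so $f$ factors through $A$. As $Y$ is geometrically integral, the subgroup of $A$ generated by $f$ is smooth and connected. ∎

### 1.2. Subgroups attached to a cocharacter

Let $\mu$ be a cocharacter of an affine group $G$. We recall from [CGP, Proposition 2.1.8] the centralizer $Z_G(\mu)$ and the subgroups
$$U^\pm_G(\mu)=\{g:\ \lim_{t\to0}\mu(t)^{\pm1}g\,\mu(t)^{\mp1}=1\}.$$
They are connected, unipotent and normalized by $Z_G(\mu)$. Their Lie algebras are the parts of $\operatorname{Lie}(G)$ of positive and of negative weight. They are smooth if $G$ is smooth. Whether or not $G$ is smooth, multiplication is an open immersion
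$$U_G^-(\mu)\times Z_G(\mu)\times U_G^+(\mu)\hookrightarrow G.\tag{2}$$

**Lemma 1.3.** *Let $G$ be connected and affine. Then $\mu$ acts trivially on $\operatorname{Lie}(G)/\operatorname{Lie}(G^{\rm lin})$ if and only if both groups $U_G^\pm(\mu)$ are smooth. In this case $\mu$ factors through a smooth connected normal subgroup of $G$.*

*Proof.* If the groups $U^\pm_G(\mu)$ are smooth, they lie in $G^{\rm lin}$, so the action is trivial. If the action is trivial, then $U^\pm_G(\mu)$ has the same Lie algebra as its smooth subgroup $U^\pm_{G^{\rm lin}}(\mu)$, so it is smooth.

In this case $\mu(\mathbb G_m)$ and $U_G^\pm(\mu)$ generate a smooth connected subgroup $N$. It is the schematic image of a finite product of copies of these three groups, and this remains true after base change to any $k$-scheme. Hence $Z_G(\mu)$ normalizes $N$. By (2), the normalizer of $N$ contains an open neighborhood of $1$, so it is all of $G$. ∎

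### 1.3. Bundles attached to a cocharacter

The image of $(P,\mu)$ under $c_G^*$ is the quotient $E(P,\mu)$ of $W\times P$ by the action $t(w,z)=(tw,\mu(t)z)$. Its pullback to $W$ is constant. We write $E(\mu)$ if $P=G$. This bundle is induced via $\mu$ from the $\mathbb G_m$-bundle $\mathscr T:=E(\mathrm{id}_{\mathbb G_m})$.

**Lemma 1.4.** *The map $c_G^*$ is injective.*

*Proof.* An isomorphism $E(P,\mu)\cong E(P',\mu')$ is a morphism $f\colon W\to\underline{\mathrm{Isom}}(P,P')$ with $f(tw)=\mu'(t)f(w)\mu(t)^{-1}$. Use $f(1,1)$ to identify the target with ${}^PG$. By Lemma 1.2, $f$ factors through an affine scheme, so it extends to $\mathbb A^2_k$. The extension is again equivariant, and $f(0)$ is an isomorphism $(P,\mu)\cong(P',\mu')$. ∎

The next proof is the usual argument for the triviality of Nori's fundamental group scheme of $\mathbb P^1$.

**Lemma 1.5.** *Suppose that $\operatorname{char}k=p$. Let $H$ be a connected affine group such that $H_{\bar k}$ contains no nontrivial torus. Then every $H$-bundle $E$ on $\mathbb P^1_k$ is constant.*

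*Proof.* Choose $n$ such that $H/H_n$ is smooth. It is unipotent, being geometrically a quotient of $(H_{\bar k})_{\rm red}$. Let $V$ be a finite-dimensional representation of $H$, and write the associated vector bundle as $V_E=\bigoplus\mathscr O(a_i)$. The $n$-th Frobenius twist of $V$ is a representation of $H/H_n$. Hence $\bigoplus\mathscr O(p^na_i)$ is an iterated extension of trivial bundles, and all $a_i$ vanish.

The regular representation is a union of such $V$. So the direct image of $\mathscr O_E$ is $\Gamma(E,\mathscr O_E)\otimes_k\mathscr O_{\mathbb P^1}$, and $E$ is equivariantly isomorphic to $\mathbb P^1_k\times\operatorname{Spec}\Gamma(E,\mathscr O_E)$. ∎

## 2. Lifting of cocharacters

In this section $k$ has characteristic $p>0$ and satisfies (Br). We use twice the following rigidity theorem [SGA3, IX, 3.2]. Over an affine scheme, two homomorphisms from a group of multiplicative type to an arbitrary group scheme are conjugate if they agree modulo a nilpotent ideal.

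### 2.1. Infinitesimal gerbes

We call an fppf gerbe $\mathcal L$ over $k$ *infinitesimal* if over some finite extension it becomes $\mathbb BL$ for a finite connected group $L$. Then $\mathcal L$ is a smooth algebraic stack of finite type, and its inertia $I\to\mathcal L$ is finite locally free. The *order* of $\mathcal L$ is the order of $L$.

**Proposition 2.1.** *Every infinitesimal gerbe $\mathcal L$ over $k$ has an object over $k$.*

The reduction to a normalizer below is modelled on Springer's treatment of nonabelian $H^2$ [Spr]. Generic elements of Lie algebras are used as in Grothendieck's construction of maximal tori [SGA3, XIV].

*Proof.* Over a perfect field any two objects are uniquely isomorphic, so the case of perfect $k$ follows by Galois descent. We may thus assume that $k$ is infinite. We argue by induction on the order, the case of order one being clear.

*Step 1: Dévissage.* Suppose that $I$ has a finite locally free subgroup $C$ other than $1$ and $I$. The rigidification of $\mathcal L$ along $C$ [AOV, Appendix A] is an infinitesimal gerbe of smaller order, so it has an object over $k$. The fiber of $\mathcal L$ over that object is also an infinitesimal gerbe of smaller order, and we are done.

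The Frobenius kernel and the center of $I$ commute with base change. They are therefore finite locally free, as one sees on a covering of $\mathcal L$ by the spectrum of a field. So we may assume that $I$ has height one, and that it is commutative or has trivial center.

*Step 2: The commutative case.* Here $I$ descends to a group $L$ over $k$, and $\mathcal L$ is given by a class in $H^2(k,L)$. By Step 1 we may assume that $L$ is simple. So $L=\alpha_p$, or $L$ is of multiplicative type and killed by $p$.

We have $H^2(k,\alpha_p)=0$. In the second case, choose a finite Galois extension splitting $L$, and let $k'$ be the fixed field of a Sylow $p$-subgroup. Then $L_{k'}$ is an iterated extension of copies of $\mu_p$. Since $H^2(k',\mu_p)=\operatorname{Br}(k')[p]=0$, we get $H^2(k',L)=0$. As $[k':k]$ is prime to $p$, restriction and corestriction give $H^2(k,L)=0$.

*Step 3: A family of subgroups in the case of trivial center.* Let $\mathfrak l=\operatorname{Lie}(I)$, a bundle of restricted Lie algebras on $\mathcal L$ of some rank $n$. For a section $z$ put $z_i:=z^{[p^{n+i}]}$ for $i\ge0$. These sections commute.

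At a geometric point, the Jordan decomposition shows that the $z_i$ span a subalgebra on which the $p$-operation is bijective. If its dimension is $r(z)$, then $z_0,\dots,z_{r(z)-1}$ is a basis. Let $r$ be the maximum of the $r(z)$. If $r$ were zero, the fibers of $\mathfrak l$ would be nilpotent by Engel's theorem, and their centers would define nontrivial central subgroups. So $r\ge1$.

Let $\mathcal V$ be the nonempty open substack of the total space of $\mathfrak l$ on which $z_0,\dots,z_{r-1}$ are linearly independent. They span a subbundle $\mathfrak t$ of $\mathfrak l_{\mathcal V}$. The section $z_r$ lies in $\mathfrak t$, because it does so at every point and $\mathcal V$ is reduced. Thus $\mathfrak t$ is a commutative restricted subalgebra. By [SGA3, VII$_A$, §7] it is the Lie algebra of a finite locally free subgroup $M\subseteq I_{\mathcal V}$ of height one. This subgroup is nontrivial, and it is of multiplicative type because its fibers are.

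*Step 4: A smaller gerbe.* Since $I$ has height one, it acts trivially on the Frobenius pullback $\mathrm{Fr}^*\mathfrak l$. So this bundle descends to a $k$-vector space $V$. The morphism $\phi\colon\mathcal V\to V$, $z\mapsto z\otimes1$, is flat and hence open. As $k$ is infinite, its image contains a rational point $v$.

Consider pairs consisting of an object $\xi$ of $\mathcal L$ and a subgroup of $\underline{\mathrm{Aut}}(\xi)$. Let $\mathcal L'$ be the stack of those pairs that are fppf locally of the form $(\xi,M_z)$, with $(\xi,z)$ in $\mathcal V$ and $\phi(\xi,z)=v$. It has an object over a finite extension of $k$.

We claim that $\mathcal L'$ is a gerbe. Locally, two objects have the form $(\xi,M_z)$ and $(\xi,M_{z'})$ over an affine scheme on which $\mathfrak l$ is free. The coordinates of $z-z'$ have $p$-th power zero, so $M_z$ and $M_{z'}$ agree modulo a nilpotent ideal. This identification lifts to an isomorphism $M_z\cong M_{z'}$, because the Cartier duals are étale. By rigidity the two subgroups are conjugate in $\underline{\mathrm{Aut}}(\xi)$. This proves the claim.

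Over a field, the automorphism group of $(\xi,M_z)$ is the normalizer of $M_z$. It is a proper subgroup of $\underline{\mathrm{Aut}}(\xi)$, since a normal subgroup of multiplicative type in a connected group is central. By induction $\mathcal L'$ has an object over $k$, and hence so does $\mathcal L$. ∎

### 2.2. Infinitesimal extensions of the multiplicative group

**Corollary 2.2.** *Let $H$ be an extension of $\mathbb G_m$ by a finite connected group $K$. Then some strong inner form of $H$ has a nontrivial cocharacter.*

*Proof.* The group $(H_{\bar k})_{\rm red}$ is a one-dimensional torus. So for some $q\ge1$ the cocharacter $t\mapsto t^q$ of $\mathbb G_m$ lifts to $H$ over a finite extension of $k$. Let $\mathcal L$ be the stack of pairs $(P,\nu)$, where $P$ is a $K$-bundle and $\nu\colon\mathbb G_m\to{}^PH$ is a homomorphism lifting $t\mapsto t^q$. Its automorphism groups are closed subgroups of forms of $K$. By Proposition 2.1 it suffices to show that any two objects are locally isomorphic.

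Let $\nu,\nu'\colon\mathbb G_{m,S}\to H_S$ be two lifts over an affine scheme $S$. The morphism $\nu'\nu^{-1}$ takes values in $K$, so it is trivial over $S_{\rm red}$. By finite presentation it is trivial modulo a nilpotent ideal. By rigidity some $h\in H(S)$ conjugates $\nu$ to $\nu'$. Locally for the fppf topology, the image of $h$ in $\mathbb G_m$ has the form $t^q$. Then $h\nu(t)^{-1}$ lies in $K$ and also conjugates $\nu$ to $\nu'$. ∎

## 3. Classification of $G$-bundles over the projective line

### 3.1. Necessity of the condition

We will use that the quotient of a unipotent group by any subgroup is affine.

**Proposition 3.1.** *If a cocharacter $\mu$ of $G$ acts nontrivially on $\operatorname{Lie}(G)/\operatorname{Lie}(G^{\rm lin})$, then $c_G^*$ is not surjective.*

*Proof.* Choose $A$ as in Lemma 1.1. The cocharacter $\mu$ factors through $A$, so it acts trivially on $\operatorname{Lie}(G)/\operatorname{Lie}(A)$. By Lemma 1.3 we may assume, after possibly inverting $\mu$, that $U:=U_A^+(\mu)$ is not smooth.

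Embed $A$ into some $\mathrm{GL}_n$, and put $U':=U^+_{\mathrm{GL}_n}(\mu)$ and $X:=U'/U$. Then $X$ is smooth and affine, and conjugation by $\mu$ grades its coordinate ring in nonnegative degrees, with $k$ in degree zero. Hence this ring is a polynomial ring in homogeneous elements of positive degree.

The kernel of $\operatorname{Lie}(U')\to T_0X$ is $\operatorname{Lie}(U)$, whose dimension exceeds $\dim U$. So this map is not surjective. Therefore some coordinate axis $\gamma\colon\mathbb A^1\to X$, say of weight $d\ge1$, has a tangent vector at $0$ that is not in its image.

Let $F$ be the pullback of the $U$-bundle $U'\to X$ along $\gamma$. Let $e\in F(k)$ be the point over $0$ given by $1\in U'$. Conjugation by $\mu$ gives an action of $\mathbb G_m$ on $F$ over the action of weight $d$ on $\mathbb A^1$. The rule $t(z,g)=(tz,\mu(t)g)$ makes $F\times^UG$ an equivariant $G$-bundle. Its pullback along
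$$W\to\mathbb A^1,\qquad(x,y)\mapsto xy^{d-1},$$
descends to a $G$-bundle $E$ on $\mathbb P^1_k$.

Suppose that $E$ is in the image of $c_G^*$. Restricting to the line $y=1$ in $W$, we see that $F\times^UG$ is constant. It is trivial at $0$, hence trivial. So there is a $U$-equivariant morphism $\psi\colon F\to G$ with $\psi(e)=1$. The induced morphism $\mathbb A^1\to G/A$ is constant, so $\psi$ takes values in $A$.

Thus $F$ is a pullback of $A\to A/U$. By (2), the latter bundle has a section through $1$ near the base point. Hence $F$ has a section through $e$ near $0$. This is a local lift of $\gamma$ to $U'$ sending $0$ to $1$, and its derivative contradicts the choice of $\gamma$. ∎

**Proposition 3.2.** *If a cocharacter $\mu$ of $G$ does not centralize $R:=R(G)$, then some Zariski locally trivial $G$-bundle on $\mathbb P^1_k$ is not in the image of $c_G^*$.*

*Proof.* By (2) for $R\rtimes_\mu\mathbb G_m$, the group $R$ has a nontrivial smooth connected $\mu$-stable subgroup whose fixed subgroup is trivial. Passing to derived subgroups, we may assume that it is commutative. In characteristic $p$, passing to images under multiplication by $p$, we may also assume that it is killed by $p$. Such a group is a vector group with a linear action. This is clear in characteristic zero, and it is a theorem of Tits in characteristic $p$ [CGP, Theorem B.4.3].

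So $R$ contains a $\mu$-stable subgroup $V\cong\mathbb G_a$ of nonzero weight. Replacing $\mu$ by a nonzero multiple, we may assume that the weight is $-m$ with $m\ge2$. Define
$$h:=x^{-1}y^{1-m}\colon D(xy)\to V.$$
Then $h(tw)=\mu(t)h(w)\mu(t)^{-1}$. So $h$ glues the trivial $G$-bundles on $D(x)$ and $D(y)$, made equivariant by $\mu$, to an equivariant bundle on $W$. We obtain a Zariski locally trivial bundle $E$ on $\mathbb P^1_k$.

Suppose that $E$ is in the image of $c_G^*$. Then its pullback to $W$ is trivial. So there are $g_1\colon D(x)\to G$ and $g_2\colon D(y)\to G$ with $g_1=hg_2$, and we may arrange that $g_2(1,1)=1$. By Lemma 1.2 both take values in $G^{\rm lin}$. They glue to a morphism $W\to V\backslash G^{\rm lin}$.

The target is affine because $V\backslash R$ and $R\backslash G^{\rm lin}$ are affine. Hence this morphism extends to $\mathbb A^2_k$. Since $H^1(\mathbb A^2_k,\mathbb G_a)=0$, the extension lifts to some $g\colon\mathbb A^2_k\to G^{\rm lin}$. Writing $g_i=v_ig$ with $v_i$ valued in $V$, we find
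$$x^{-1}y^{1-m}=v_1-v_2\in k[x^{\pm1},y]+k[x,y^{\pm1}].$$
This is impossible for $m\ge2$. ∎

Lemma 1.4 and these two propositions, applied to all strong inner forms, prove part (1) of Theorem A.

### 3.2. Smooth groups

We use the following form of the theorem of Bouthier, Česnavičius and Scavia.

**Theorem 3.3** ([BČS, §1.3]). *Let $G$ be smooth with $R(G)=1$. Then every $G$-bundle on $\mathbb P^1_k$ that is trivial at a rational point is isomorphic to $E(\mu)$ for a cocharacter $\mu$ of $G$.*

**Proposition 3.4.** *Let $G$ be smooth and let $E$ be a $G$-bundle on $\mathbb P^1_k$ that is trivial at $\infty$. Then there are a cocharacter $\mu$ of $G$ and an $(R(G)\rtimes_\mu\mathbb G_m)$-bundle that induces both $E$ and $\mathscr T$. If $\mu$ centralizes $R(G)$, then $E\cong E(\mu)$.*

*Proof.* Put $R=R(G)$. We have $(G/R)^{\rm lin}=G^{\rm lin}/R$, and hence $R(G/R)=1$. By Theorem 3.3, $E/R\cong E(\bar\mu)$ for some $\bar\mu$. Then $E\times_{E/R}\mathscr T$ is a bundle under $G\times_{G/R}\mathbb G_m$.

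This group is a smooth connected extension of $\mathbb G_m$ by $R$. A maximal torus of it maps isomorphically onto $\mathbb G_m$, which gives $\mu$ and the semidirect decomposition. If $\mu$ centralizes $R$, the product is direct. The last assertion follows because $R$ is split and $H^1(\mathbb P^1_k,\mathbb G_a)=0$. ∎

By twisting, this proves case (i) of Theorem A(2), and in particular the case of characteristic zero.

### 3.3. Non-smooth groups

**Theorem 3.5.** *Suppose that $\operatorname{char}k=p$, that $G$ satisfies* (S), *and that one of the conditions* (ii), (iii), (iv) *of Theorem A holds. Then $c_G^*$ is surjective.*

*Proof.* Let $E$ be a $G$-bundle on $\mathbb P^1_k$. We may assume that it is trivial at $\infty$.

*Step 1: Reduction to connected affine groups.* Choose $A$ as in Lemma 1.1. The group $G/A$ is smooth and $(G/A)^{\rm lin}=1$, so $E/A$ is trivial by Theorem 3.3. Hence $E$ is induced from an $A$-bundle.

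Over any extension field, a strong inner form $A'$ of $A$ is a normal subgroup of a strong inner form $G'$ of $G$, and $A'^{\,\rm lin}=G'^{\,\rm lin}$. So $A$ inherits our hypotheses. Replacing $G$ by $A$ and twisting again, we may assume that $G$ is connected and affine and that $E$ is trivial at $\infty$.

*Step 2: Reduction of $E$ to a group of rank one.* Choose $n$ such that $\bar G:=G/G_n$ is smooth. By Proposition 3.4, $E/G_n$ is induced from a bundle $\bar F$ under a group $R(\bar G)\rtimes\mathbb G_m$, and $\bar F$ also induces $\mathscr T$. Put
$$H:=G\times_{\bar G}\bigl(R(\bar G)\rtimes\mathbb G_m\bigr),\qquad H_0:=G\times_{\bar G}\mathbb G_m\subseteq H.$$
Then $F:=E\times_{E/G_n}\bar F$ is an $H$-bundle that induces $E$ and $\mathscr T$. The group $H$ is connected and affine, and the maximal tori of $H_{\bar k}$ have dimension one. The subgroup $H_0$ is an extension of $\mathbb G_m$ by $G_n$.

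*Step 3: Finding a cocharacter.* Let $k'=k$ in cases (ii) and (iii), and $k'=k_s$ in case (iv). Then $G_{k'}$ satisfies (S). We claim that there are an $H$-bundle $P$ over $k'$ and a nontrivial cocharacter $\nu$ of ${}^PH_{k'}$. In cases (iii) and (iv), $k'$ satisfies (Br), and the claim follows from Corollary 2.2 applied to $H_0$.

In case (ii) we use the extension method of [Wed, §2]. Here $\bar G$ is reductive, so $H=H_0$, and $T:=(H_{\bar k})_{\rm red}$ is a torus. Embed $H$ into $\mathrm{GL}_m$. The quotient $\mathrm{GL}_m/H$ is affine, because over $\bar k$ it receives a finite surjection from the affine scheme $\mathrm{GL}_m/T$.

The vector bundle induced by $F$ is a sum of line bundles, so it extends to $[\mathbb G_m\backslash\mathbb A^2_k]$. Its reduction to $H$ is a section of an affine morphism, and therefore extends across the origin. Restricting the extended $H$-bundle to the origin gives a pair $(P,\nu)$. Since $F$ induces $\mathscr T$, whose extension is unique, $\nu$ lifts the identity of $\mathbb G_m$. This proves the claim.

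*Step 4: Reduction of $E$ to a smooth subgroup.* Let $N$ be the largest smooth connected normal subgroup of $G$. Its formation commutes with twisting and, by Galois descent, with the extension $k'/k$. By (S) and Lemma 1.3, the image of $\nu$ in ${}^PG_{k'}$ lies in ${}^PN_{k'}$.

Over $\bar k$ the image of $\nu$ is a maximal torus of $H_{\bar k}$. It maps onto a maximal torus of $H'_{\bar k}$, where $H'$ is the image of $H$ in $G/N$. So $H'_{\bar k}$ contains no nontrivial torus. The bundle $E/N$ is induced from an $H'$-bundle, so it is constant by Lemma 1.5. It is trivial at $\infty$, hence trivial. Thus $E$ is induced from an $N$-bundle.

By (1), applied in strong inner forms, the smooth group $N$ satisfies (S). Case (i) for $N$ completes the proof. ∎

This proves part (2) of Theorem A. Part (3) is the following proposition.

**Proposition 3.6.** *Suppose that $k$ does not satisfy* (Br). *Then there is a connected affine group $G$ that has a nonconstant bundle on $\mathbb P^1_k$, although no strong inner form of $G$ has a nontrivial cocharacter.*

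*Proof.* Choose a finite separable extension $k'/k$ and a central division algebra $D$ over $k'$ whose class has order $p$. Let $m\ge2$ be its degree and put $\Gamma:=\mathrm{SL}_1(D)$. Frobenius acts on $\operatorname{Br}(k')$ as multiplication by $p$. So the relative Frobenius of $\Gamma$ is an isogeny $\Gamma\to\mathrm{SL}_m$. Let $G'\subseteq\Gamma$ be the preimage of the stabilizer of a rational point of $\mathbb P^{m-1}_{k'}$. It is connected, and $\Gamma/G'=\mathbb P^{m-1}_{k'}$.

The line bundle $\mathscr O(1)$ is induced from the $G'$-bundle $\Gamma\to\mathbb P^{m-1}_{k'}$ by a character. Hence the restriction of this $G'$-bundle to a line is not constant.

On the other hand, $H^1(k',\mathrm{GL}_1(D))$ is trivial, so every strong inner form of $\Gamma$ is isomorphic to $\Gamma$. Every strong inner form of $G'$ thus embeds into the anisotropic group $\Gamma$ and has no nontrivial cocharacter.

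Now let $G:=\operatorname{Res}_{k'/k}G'$. Since $k'/k$ is étale, $G$-bundles on a $k$-stack are the same as $G'$-bundles on its base change to $k'$. So $G$ has the required properties. ∎

### 3.4. Consequences and examples

**Corollary 3.7.** *For every field $k$ and every group $G$ over $k$ the following are equivalent.*

1. *The map $c^*$ is bijective for $G_{k'}$ for all finite separable extensions $k'/k$.*
2. *The map $c^*$ is bijective for $G_{k_s}$.*
3. *The group $G_{k_s}$ satisfies* (S).

*Proof.* Every pair $(P,\mu)$ over $k_s$ is defined over a finite subextension. For a given pair, conditions (a) and (b) are insensitive to separable algebraic extensions. So $G_{k_s}$ satisfies (S) if and only if all $G_{k'}$ do. Now apply part (1) and case (iv) of Theorem A. ∎

**Corollary 3.8.** *For every field $k$ and every group $G$ over $k$, the map*
$$\operatorname{Hom}(\mathbb G_m,G)/G(k)\to H^1_{\rm Zar}(\mathbb P^1_k,G)$$
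*is bijective if and only if every cocharacter of $G$ centralizes $R(G)$.*

For $R(G)=1$ this is the Birkhoff decomposition of [BČS, §1.4].

*Proof.* The map is injective by Lemma 1.4, and the condition is necessary by Proposition 3.2. Conversely, a Zariski cocycle on $\mathbb P^1_k$ takes values in the largest smooth subgroup of $G$ [CGP, Lemma C.4.1]. This subgroup has the same $G^{\rm lin}$ as $G$, and we apply Proposition 3.4 to it. ∎

**Example 3.9.**

1. For the scaling actions, $\mathbb G_a\rtimes\mathbb G_m$ violates (b) and $\alpha_p\rtimes\mathbb G_m$ violates (a). In the second case the reduced subgroup is a torus.
2. Let $D\ne k$ be a central division algebra over $k$ and let $V$ be a nontrivial representation of $\mathrm{SL}_1(D)$. Then $V\rtimes\mathrm{SL}_1(D)$ satisfies (S) over $k$, but not over $k_s$. So the classification holds over $k$ and fails over $k_s$.
3. Strong inner forms matter even over separably closed fields. Let $a\in k\setminus k^p$, let $\alpha_p$ act by translation on $k'=k[u]/(u^p-a)$, and put $G=\operatorname{Res}_{k'/k}(\mathrm{SL}_2)\rtimes\alpha_p$. All cocharacters of $G$ satisfy (a) and (b). Twisting by a suitable $\alpha_p$-bundle replaces $k'$ by $k[u]/(u^p)$, and then (b) fails.

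## 4. Lifting of $G$-bundles

As in [AHR], a *linearly reductive* group scheme is affine, flat and of finite presentation, and its functor of invariants is exact.

### 4.1. Coherent completeness without the resolution property

The following statement is [AHR, Theorem 1.6] if $\mathcal X_0$ has the resolution property; see also [GZB] and [AHL, Example 5.9]. The argument for full faithfulness is taken from [AHR].

**Proposition 4.1.** *Let $\mathcal X$ be a noetherian algebraic stack with affine diagonal, and let $\mathcal X\to X=\operatorname{Spec}C$ be a good moduli space of finite type. Let $\mathcal I\subseteq\mathscr O_{\mathcal X}$ be a coherent ideal, and let $\mathcal X_n$ be defined by $\mathcal I^{n+1}$. If $C$ is complete with respect to $I:=\Gamma(\mathcal I)$, then*
$$\operatorname{Coh}(\mathcal X)\to\varprojlim\operatorname{Coh}(\mathcal X_n)$$
*is an equivalence.*

*Proof.* We call the objects of the target *formal modules*. On an affine smooth chart they are finite modules over the completed coordinate ring. They form an abelian category with internal Hom. The completion functor $\mathscr F\mapsto\widehat{\mathscr F}$ is exact and commutes with internal Hom. We write $\mathfrak F_0=\mathfrak F/\mathcal I\mathfrak F$.

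Let $\mathscr F$ be coherent. We apply [Alp, Theorem 4.16] to the relative spectrum of $\bigoplus\mathcal I^n$. It shows that $\bigoplus\Gamma(\mathcal I^n)$ is noetherian, hence generated over $C$ in degrees $\le d$ for some $d$. It also shows that the module $\bigoplus\Gamma(\mathcal I^n\mathscr F)$ is generated in degrees $\le e$ for some $e$. Hence
$$\Gamma(\mathcal I^{dn+e}\mathscr F)\subseteq I^n\Gamma(\mathscr F)\subseteq\Gamma(\mathcal I^n\mathscr F).$$
Since $\Gamma$ is exact and $\Gamma(\mathscr F)$ is finite over $C$, we get $\Gamma(\mathscr F)=\Gamma(\widehat{\mathscr F})$. Applied to internal Homs, this shows that completion is fully faithful.

It now suffices to show that every formal module $\mathfrak F$ is a quotient of a completed coherent module. Indeed, the same then holds for the kernel, so $\mathfrak F$ is the cokernel of a morphism between completed modules.

By [AHR, Theorem 6.1] there is an étale surjection $X'=\operatorname{Spec}C'\to X$ such that $\mathcal X':=\mathcal X\times_XX'$ is the quotient of an affine scheme by some $\mathrm{GL}_n$. In particular $\mathcal X'$ has the resolution property. By Zariski's main theorem, $X'$ is open in $\operatorname{Spec}\bar C$ for a finite $C$-algebra $\bar C$. Let $g\colon\bar{\mathcal X}:=\mathcal X\otimes_C\bar C\to\mathcal X$ be the projection. We regard
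$$\mathfrak G:=\mathscr Hom\bigl(\widehat{g_*\mathscr O_{\bar{\mathcal X}}},\mathfrak F\bigr)$$
as a formal module on $\bar{\mathcal X}$.

Choose a vector bundle $\mathscr E'$ on $\mathcal X'$ and a surjection $u\colon\mathscr E'\to\mathfrak G_0|_{\mathcal X'}$. Extend $\mathscr E'$ to a coherent module $\mathscr E$ on $\bar{\mathcal X}$, and put $\mathfrak H:=\mathscr Hom(\widehat{\mathscr E},\mathfrak G)$. As $\mathscr E$ is locally free on $\mathcal X'$, we have
$$u\in\Gamma(\mathcal X',\mathfrak H_0)=\Gamma(\bar{\mathcal X},\mathfrak H_0)\otimes_{\bar C}C'.$$
By exactness of $\Gamma$, every global section of $\mathfrak H_0$ lifts to $\mathfrak H$. So $u$ is a $C'$-linear combination of the reductions of finitely many morphisms $\widehat{\mathscr E}\to\mathfrak G$. Together they give a morphism $\widehat{\mathscr E}^{\,r}\to\mathfrak G$ that is surjective modulo $\mathcal I$ on $\mathcal X'$. Composing with evaluation at $1$, we obtain
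$$\varphi\colon\widehat{g_*\mathscr E}^{\,r}\to g_*\mathfrak G\to\mathfrak F.$$

We check that $\varphi$ is surjective. Let $O$ be the strict henselization of a completed chart at a maximal ideal, and let $M$ be the $O$-module given by $\mathfrak F$. The morphism $\operatorname{Spec}O\to X$ lifts to $X'$. The resulting section of $\operatorname{Spec}(O\otimes_C\bar C)$ is open and closed. So $O\otimes_C\bar C=O\times O'$, where the first factor lies over $X'$.

Accordingly, $\mathfrak G$ gives the module $M\times\operatorname{Hom}_O(O',M)$. By Nakayama's lemma the image of $\widehat{\mathscr E}^{\,r}$ contains the first factor. Evaluation at $1$ is the identity on that factor. Hence $\varphi$ is surjective. ∎

### 4.2. Henselian pairs of quotient stacks

Let $\Lambda$, $H$, $B$ and $J$ be as in Theorem C. Put $\mathcal X=[H\backslash\operatorname{Spec}B]$ and $\mathcal Z=[H\backslash\operatorname{Spec}B/J]$.

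**Theorem 4.2.** *Let $\mathcal Y\to\mathcal X$ be a smooth quasi-separated morphism of algebraic stacks with affine stabilizers. Then every section $s$ over $\mathcal Z$ extends to a section over $\mathcal X$.*

*In particular, for every smooth qcqs group algebraic space $G$ over $\Lambda$ with affine fibers, restriction of $G$-bundles from $\mathcal X$ to $\mathcal Z$ is essentially surjective and full.*

*Proof.* The second assertion follows from the first, applied to $\mathcal X\times_\Lambda\mathbb BG$ and to the space of isomorphisms between two $G$-bundles.

*Step 1: Approximation of $H$.* By the structure theorem of [AHR, §9], $H$ is an extension of a finite flat linearly reductive group scheme by a smooth linearly reductive group scheme $H^\circ$ with connected fibers. The locus where the reductive group $H^\circ$ is a torus is open and closed. By Nagata's theorem its complement is a $\mathbb Q$-scheme. Treating the two parts separately, we may assume that $H^\circ$ is a torus or that $\Lambda$ contains $\mathbb Q$.

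The extension descends to a subring $\Lambda_0$ that is finitely generated over $\mathbb Z$ in the first case and over $\mathbb Q$ in the second. For finite flat group schemes, linear reductivity is an open condition on the base [AOV, §2]. So after enlarging $\Lambda_0$ the descended group is linearly reductive. Replacing $\Lambda$ by $\Lambda_0$ does not change $\mathcal X$.

*Step 2: Approximation of the pair.* Write $B$ as the filtered union of its finitely generated invariant $\Lambda$-subalgebras $B_\alpha$, and put $J_\alpha=J\cap B_\alpha$. Replacing $\mathcal Y$ by a quasi-compact open substack containing the image of $s$, we may assume that it is of finite presentation over $\mathcal X$. Then $\mathcal Y$ and $s$ descend to some $(B_\alpha,J_\alpha)$. For large $\alpha$ the descended morphism is smooth, and it has affine stabilizers by [HR1, Theorem 2.8].

The ring $B_\alpha^H$ is finitely generated over $\Lambda$ [Alp, Theorem 4.16]. Let $(C,I)$ be the henselization of $(B_\alpha^H,J_\alpha^H)$. It maps to $(B^H,J^H)$, because that pair is henselian. So we may replace $B$ by $B_\alpha\otimes_{B_\alpha^H}C$ and $J$ by the ideal generated by $J_\alpha$.

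Now $\mathcal X\to\operatorname{Spec}C$ is a good moduli space of finite type, and $C$ is a noetherian G-ring. Its $I$-adic completion $\widehat C$ is also a completion of $B_\alpha^H$, so it is a G-ring by [KS].

*Step 3: Lifting.* We argue as in [AHR, §7]. The cotangent complex of $\mathcal Y\to\mathcal X$ is perfect of amplitude $[0,1]$, and quasi-coherent modules on $\mathcal X$ have no higher cohomology. So the obstructions to extending $s$ across the successive infinitesimal neighborhoods of $\mathcal Z$ vanish.

These neighborhoods are the same in $\mathcal X$ and in $\mathcal X\otimes_C\widehat C$. The latter stack is coherently complete along $\mathcal Z$ by Proposition 4.1, and it is locally the spectrum of a G-ring. For such a stack, Tannaka duality [HR2, Theorems 1.1 and 8.4] says that morphisms to a noetherian stack with affine stabilizers are the same as compatible systems of morphisms from the infinitesimal neighborhoods. Applying this with targets $\mathcal Y$ and $\mathcal X$, we extend $s$ to a section over $\mathcal X\otimes_C\widehat C$.

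By Popescu's theorem, $\widehat C$ is a filtered colimit of smooth $C$-algebras. So this section is defined over $\mathcal X\otimes_CC_1$ for one of them, $C_1$. Since $(C,I)$ is henselian, the map $C_1\to\widehat C\to C/I$ lifts to a map of $C$-algebras $C_1\to C$. Pulling back along it gives a section over $\mathcal X$. It extends $s$ because $\mathcal Z$ is contained in $\mathcal X\otimes_CC/I$. ∎

**Remark 4.3.** Linear reductivity is necessary. Let $H$ be affine, flat and of finite presentation, but not linearly reductive. Then $H^1(\mathbb BH,M)\ne0$ for some quasi-coherent module $M$. Take $B=\Lambda\oplus M$ with $M^2=0$, and $J=M$. The pair $(B^H,J^H)$ is henselian, but the map $H^1(\mathcal X,\mathbb G_a)\to H^1(\mathcal Z,\mathbb G_a)$ has kernel $H^1(\mathbb BH,M)$.

## References

- [AOV] D. Abramovich, M. Olsson, A. Vistoli, *Tame stacks in positive characteristic*, Ann. Inst. Fourier 58 (2008).
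- [Alp] J. Alper, *Good moduli spaces for Artin stacks*, Ann. Inst. Fourier 63 (2013).
- [AHL] J. Alper, J. Hall, D. B. Lim, *Coherently complete algebraic stacks in positive characteristic*, arXiv:2309.01388.
- [AHR] J. Alper, J. Hall, D. Rydh, *The étale local structure of algebraic stacks*, arXiv:1912.06162, version of March 2025.
- [Ans] J. Anschütz, *A Tannakian classification of torsors on the projective line*, C. R. Math. 356 (2018).
- [BN] I. Biswas, D. S. Nagaraj, *Principal bundles over the projective line*, J. Algebra 322 (2009).
- [BČ] A. Bouthier, K. Česnavičius, *Torsors on loop groups and the Hitchin fibration*, Ann. Sci. Éc. Norm. Supér. 55 (2022).
- [BČS] A. Bouthier, K. Česnavičius, F. Scavia, *Generically trivial torsors under constant groups*, arXiv:2505.00505.
- [Bri] M. Brion, *Some structure theorems for algebraic groups*, Proc. Sympos. Pure Math. 94 (2017).
- [CGP] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive groups*, 2nd ed., Cambridge University Press, 2015.
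- [GZB] A. Geraschenko, D. Zureick-Brown, *Formal GAGA for good moduli spaces*, Algebr. Geom. 2 (2015).
- [Gro] A. Grothendieck, *Sur la classification des fibrés holomorphes sur la sphère de Riemann*, Amer. J. Math. 79 (1957).
- [HR1] J. Hall, D. Rydh, *Algebraic groups and compact generation of their derived categories of representations*, Indiana Univ. Math. J. 64 (2015).
- [HR2] J. Hall, D. Rydh, *Coherent Tannaka duality and algebraicity of Hom-stacks*, Algebra Number Theory 13 (2019).
- [Har] G. Harder, *Halbeinfache Gruppenschemata über vollständigen Kurven*, Invent. Math. 6 (1968).
- [KS] K. Kurano, K. Shimomoto, *Ideal-adic completion of quasi-excellent rings (after Gabber)*, Kyoto J. Math. 61 (2021).
- [Ser] D. Sercombe, *Lifting toroids in algebraic groups*, arXiv:2611.39133.
- [SGA3] M. Demazure, A. Grothendieck, *Schémas en groupes*, Lecture Notes in Math. 151–153, Springer, 1970.
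- [Spr] T. A. Springer, *Nonabelian $H^2$ in Galois cohomology*, Proc. Sympos. Pure Math. 9 (1966).
- [Wed] T. Wedhorn, *Extension and lifting of $G$-bundles for stacks*, arXiv:2311.05151.
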